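\documentclass[a4paper, 11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{A short proof of the Chevalley theorem\\ for difference equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}

\theoremstyle{definition}
\newtheorem{ex}[theo]{Example}

\newcommand{\ida}{\mathfrak{a}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\Q}{\mathfrak{Q}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\s}{\sigma}
\newcommand{\de}{\delta}

\begin{document}

\maketitle

\begin{abstract}
Chevalley's theorem says that almost every prime ideal lifts along a finitely generated extension of integral domains. Wibmer proved a difference analog: almost every periodic prime ideal has a periodic lift, and the period grows at most by a fixed factor. We give a short elementary proof of his theorem in full generality. Instead of decomposing the extension, we construct a set of lifts that is stable under the endomorphism and has fibres of bounded size. The pigeonhole principle then yields a periodic lift. Babbitt's decomposition, the core and pseudo fields are not needed.
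\end{abstract}

\section*{Introduction}

In its algebraic form, Chevalley's theorem on images of morphisms reads as follows.

\begin{theo}[Chevalley] \label{theo classical}
If an integral domain $S$ is finitely generated over a subring $R$, then there is a non-zero $r\in R$ such that each prime ideal of $R$ not containing $r$ is the contraction of a prime ideal of $S$.
\end{theo}

Suppose now that the rings carry an endomorphism $\s$, and call a prime ideal $\q$ a \emph{$\s^d$-prime ideal} if $\s^{-d}(\q)=\q$. Cohn obtained lifting theorems for $\s$-prime ideals under additional hypotheses on cores or on compatibility \cite[Chapter 7, Theorems 11 and 12]{Cohn}. The following standard example (see \cite[Example 0.6]{Wibmer}) shows that some hypothesis is needed.

\begin{ex} \label{ex standard}
Let $R=\mathbb{C}[z^2]$ and $S=\mathbb{C}[z]$, where $\s$ fixes $\mathbb{C}$ and $\s(z)=-z$. For $c\in\mathbb{C}^\times$ the $\s$-prime ideal $(z^2-c^2)$ of $R$ has exactly two lifts, $(z-c)$ and $(z+c)$, and $\s$ interchanges them. A non-zero element of $R$ can exclude only finitely many $c$.
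\end{ex}

Wibmer showed that the obstruction always disappears after passing to a fixed power of $\s$ \cite[Theorems 0.7 and 1.15]{Wibmer}.

\begin{theo}[Wibmer] \label{theo main}
Let $S$ be an integral domain with an injective endomorphism $\s$, and suppose that $S$ is finitely $\s$-generated over a $\s$-subring $R$. Then there are an integer $l\geq 1$ and a non-zero $r\in R$ with the following property. Whenever $d\geq 1$ and $\q$ is a $\s^d$-prime ideal of $R$ with $r\s(r)\cdots\s^{d-1}(r)\notin\q$, some $\s^{ld}$-prime ideal $\q'$ of $S$ satisfies $\q'\cap R=\q$.
\end{theo}

The simplest earlier proof known to us is the original one. It follows Cohn's strategy and treats three kinds of extensions separately. When the quotient field of $R$ is separably closed in that of $S$, it combines the uniqueness of non-degenerate lifts (which rests on spreading out geometric irreducibility) with characteristic sets and difference kernels over pseudo fields. Two further arguments handle finite and benign extensions. The general case is reduced to these three by the finite generation of intermediate difference fields, a normal closure and Babbitt's decomposition theorem. In later work, Toma\v{s}i\'{c} proved a theorem of Chevalley type for generalized difference schemes, again by factoring the morphism \cite{Tomasic1}, and Toma\v{s}i\'{c} and Wibmer improved Babbitt's theorem \cite{TomasicWibmer}.

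The proof given here treats all extensions at once and uses no structure theory of difference fields. Separability plays no role in it. The point is that non-degenerate lifts need not be unique: it is enough that their number is bounded. We consider such lifts to one finitely generated subalgebra of $S$, choose a successor for each of them, and prolong all of them simultaneously to $S$. The successor map then acts on the lifts as $\s^{-1}$ does. Its $d$-th iterate preserves the finite set of lifts of a $\s^d$-prime ideal, and so has a periodic point there.

Several ingredients are known, although we prove them in the form we need. The stabilization of degrees in Section \ref{sec kernels} is the argument behind Cohn's limit degree. Its geometric counterpart is the direct presentation of difference schemes, see \cite[Section 6]{Hrushovski} and \cite{Tomasic2}. Proposition \ref{prop realization} is a variant of the prolongation of difference kernels in \cite[Chapter 6]{Cohn} and \cite[Section 1.3]{Wibmer}. The idea of lifting so as to preserve algebraic independence comes from \cite[Chapter 7]{Cohn}. The reduction to an inversive base is taken from \cite{Wibmer}, and so is the pigeonhole argument, which is applied there to finite extensions \cite[Lemma 1.12]{Wibmer}. Periodic sequences of not necessarily closed points, with bounded period, are also central to the effective Nullstellensatz of Ovchinnikov, Pogudin and Scanlon \cite{OPS}. Our contribution is Proposition \ref{prop existence} and its combination with these tools, which makes the decomposition of the extension unnecessary.

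\vspace{5mm}

The first part of the article contains the complete proof of Theorem \ref{theo main}. The short second part reads off an explicit bound for the period.

\section{Difference kernels and Chevalley theorem}

\subsection{Notation and preliminaries}

Rings are commutative and unital. We write $\Q(C)$ for the quotient field of an integral domain $C$ and $k(\p)$ for the residue field at a prime ideal $\p$. For rings $C\subset D$, a \emph{lift} of a prime ideal $\p$ of $C$ is a prime ideal of $D$ that contracts to $\p$. For integral domains $C\subset D$, the words ``algebraic'' and ``transcendence basis'' refer to the quotient fields, and transcendence bases are chosen inside $D$. A ring morphism is applied to a polynomial coefficientwise.

A \emph{$\s$-domain} is an integral domain with an injective endomorphism $\s$. It is \emph{inversive} if $\s$ is bijective. It is \emph{finitely $\s$-generated} over a $\s$-stable subring $R$ if it is generated as an $R$-algebra by finitely many elements and their images under the powers of $\s$. As in \cite{Wibmer}, $r\notin_\s\q$ means that $\s^i(r)\notin\q$ for all $i\geq 0$. For a $\s^d$-prime ideal $\q$ this is equivalent to $r\s(r)\cdots\s^{d-1}(r)\notin\q$.

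Besides the basic properties of transcendence degree we use three standard facts.
\begin{itemize}
\item \emph{Amalgamation.} Any two extensions of a field $k$ embed over $k$ into a common field.
\item \emph{Lying over.} Let $C\subset D$ be rings and $g\in C$, and suppose that the $C_g$-module $D_g$ is generated by $N$ elements. Then a prime ideal $\p$ of $C$ with $g\notin\p$ has at least one lift to $D$ \cite[Theorem 5.10]{AM}. It has at most $N$, because $D\otimes_C k(\p)$ has dimension at most $N$ over $k(\p)$.
\item \emph{Inversive closure.} A $\s$-domain $S$ is contained in an inversive $\s$-domain $S^*$, namely the direct limit of $S\xrightarrow{\s}S\xrightarrow{\s}\cdots$.
\end{itemize}

\begin{lemma} \label{lemma finite}
Let $C\subset D$ be integral domains, with $D$ finitely generated and algebraic over $C$, and let $0\neq b\in D$. Then there is a non-zero $g\in C\cap bD$ such that $D_g$ is a finite $C_g$-module.
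\end{lemma}
\noindent Proof: The constant term of an equation of least degree for $b$ over $C$ is a non-zero element of $C\cap bD$. Multiply it by the leading coefficients of equations over $C$ for the generators of $D$. \qed

\subsection{Difference kernels} \label{sec kernels}

From now on $R\subset S$ are as in Theorem \ref{theo main}. Choose $\s$-generators $a_0,\ldots,a_{n-1}$ of $S$ over $R$, with $n\geq 1$, and for $j\geq 0$ set
\[a_{j+n}=\s(a_j),\qquad S_j=R[a_0,\ldots,a_{j-1}].\]
Then $S=\bigcup_j S_j$ and $\s(S_j)\subset S_{j+n}$. Let $\de_j\in\{1,2,\ldots,\infty\}$ be the degree of $a_j$ over $\Q(S_j)$. As $\s$ is injective, it turns an equation for $a_j$ over $S_j$ into an equation of the same degree for $a_{j+n}$ over $S_{j+n}$. Hence $\de_{j+n}\leq\de_j$, and we can fix $m\geq 0$ such that $\de_{j+n}=\de_j$ for all $j\geq m$.

For $j\geq m$ let $f_j\in S_j[X]$ be a polynomial of degree $\de_j$ with $f_j(a_j)=0$, and let $h_j$ be its leading coefficient. If $\de_j=\infty$ we put $f_j=0$ and $h_j=1$ instead. By the choice of $m$ we can arrange that
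\begin{equation} \label{eq shift}
f_{j+n}=\s(f_j)\quad\text{and}\quad h_{j+n}=\s(h_j)\qquad\text{for all } j\geq m.
\end{equation}

\begin{lemma} \label{lemma extend}
Let $j\geq m$, let $\phi:S_j\rightarrow\Omega$ be a morphism into a field with $\phi(h_j)\neq 0$, and let $c\in\Omega$ satisfy $\phi(f_j)(c)=0$. Then $\phi$ extends to $S_{j+1}$ by $a_j\mapsto c$.
\end{lemma}
\noindent Proof: Let $p\in S_j[X]$ with $p(a_j)=0$. If $\de_j=\infty$ then $p=0$. Otherwise division with remainder gives $h_j^ip\in f_jS_j[X]$ for some $i$. In both cases $\phi(p)(c)=0$. \qed

\vspace{5mm}

We set
\[A=S_m,\qquad B=S_{m+n},\qquad h=h_m\cdots h_{m+n-1}\in B\smallsetminus\{0\}.\]
Note that $B$ contains both $A$ and $\s(A)$.

\begin{defi}
A \emph{system of kernels} is a set $I$ of prime ideals of $B$ not containing $h$, together with a map $\tau:I\rightarrow I$ such that
\[A\cap\s^{-1}(\p)=A\cap\tau(\p)\qquad\text{for all }\p\in I.\]
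\end{defi}

\begin{prop} \label{prop realization}
Let $(I,\tau)$ be a system of kernels. Then the ideals $\p\in I$ have lifts $\p_\infty$ to $S$ such that $\s^{-1}(\p_\infty)=\tau(\p)_\infty$ for all $\p\in I$.
\end{prop}
\noindent Proof: By induction on $j\geq m$, and for all $\p\in I$ at once, we construct prime ideals $\p_j$ of $S_{j+n}$, each a lift of the previous one, such that
\begin{equation} \label{eq kernel}
S_j\cap\s^{-1}(\p_j)=S_j\cap\tau(\p)_j\qquad\text{and}\qquad h_j,\ldots,h_{j+n-1}\notin\p_j.
\end{equation}
We start with $\p_m=\p$. Assume that (\ref{eq kernel}) holds for $j$, and fix $\p\in I$. The two maps
\[S_j\xrightarrow{\ \s\ }S_{j+n}\longrightarrow k(\p_j)\qquad\text{and}\qquad S_j\hookrightarrow S_{j+n}\longrightarrow k(\tau(\p)_j)\]
have the same kernel. Amalgamating their targets over the residue field at this kernel, we obtain a field $\Omega$ and morphisms $\phi,\psi:S_{j+n}\rightarrow\Omega$, with kernels $\p_j$ and $\tau(\p)_j$, such that $\phi\s=\psi$ on $S_j$.

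By (\ref{eq shift}) we have $\phi(h_{j+n})=\psi(h_j)\neq 0$, and $\psi(a_j)$ is a root of $\phi(f_{j+n})=\psi(f_j)$. So Lemma \ref{lemma extend} extends $\phi$ to $S_{j+n+1}$ with $\phi(a_{j+n})=\psi(a_j)$. Now $\phi\s=\psi$ holds on $S_{j+1}$. Let $\p_{j+1}$ be the kernel of the extended $\phi$. It is a lift of $\p_j$ and does not contain $h_{j+n}$. Once this has been done for every $\p\in I$, we have
\[S_{j+1}\cap\s^{-1}(\p_{j+1})=S_{j+1}\cap\tau(\p)_j=S_{j+1}\cap\tau(\p)_{j+1}.\]
This completes the induction. By (\ref{eq kernel}), the prime ideals $\p_\infty=\bigcup_j\p_j$ are as required. \qed

\subsection{Non-degenerate lifts}

We obtain a system of kernels from the prime ideals of $B$ modulo which a fixed transcendence basis stays algebraically independent.

\begin{prop} \label{prop existence}
Assume that $R$ is inversive. Then there are a non-zero $r\in R$, an integer $N\geq 1$ and a system of kernels $(I,\tau)$ such that every prime ideal $\q$ of $R$ with $r\notin_\s\q$ has at least one and at most $N$ lifts in $I$.
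\end{prop}
\noindent Proof: Let $t$ be a transcendence basis of $A$ over $R$. As $\s$ is injective, $\s(t)$ is algebraically independent over $\s(R)=R$. Complete these two tuples to transcendence bases
\[x=(t,u)\qquad\text{and}\qquad y=(\s(t),v)\]
of $B$ over $R$. We apply Lemma \ref{lemma finite} twice. First choose a non-zero $g'\in R[y]$ such that $B_{g'}$ is finite over $R[y]_{g'}$. Then choose a non-zero $g\in R[x]\cap g'hB$ such that $B_g$ is finite over $R[x]_g$, say with $N$ module generators. Let $r$ be a non-zero coefficient of the polynomial $g$, and set
\[I=\big\{\p\in\spec(B)\ \big|\ \p\cap R[x]=\q[x]\text{ for some }\q\in\spec(R)\text{ with }r\notin_\s\q\big\}.\]
If $r\notin_\s\q$ then $g\notin\q[x]$. By lying over, $\q[x]$ has at least one and at most $N$ lifts to $B$, and these are the lifts of $\q$ in $I$. They do not contain $g$, so they contain neither $g'$ nor $h$.

It remains to define $\tau$. Let $\p\in I$ and $\q=\p\cap R$. The image of $x$ in $k(\p)$ is algebraically independent over $k(\q)$. Since $g'\notin\p$, the field $k(\p)$ is algebraic over the subfield generated by $k(\q)$ and the image of $y$. But $x$ and $y$ have the same length, so the image of $y$ is algebraically independent over $k(\q)$ as well. In particular $\p\cap R[\s(t)]=\q[\s(t)]$. Putting $\ida=A\cap\s^{-1}(\p)$ and $\q_1=\s^{-1}(\q)$, we conclude that
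\[\ida\cap R[t]=\q_1[t].\]
Moreover $r\notin_\s\q_1$, because $r\notin_\s\q$.

As $A$ is algebraic over $R[t]$, the tuple $u$ is algebraically independent over $A$. Thus $\ida[u]$ is a prime ideal of the polynomial ring $A[u]$. It meets $R[x]$ in $\q_1[x]$, so it does not contain $g$. Since $B_g$ is finite over $A[u]_g$, lying over yields a lift of $\ida[u]$ to $B$. Choose one and call it $\tau(\p)$. Then $\tau(\p)\in I$ and $A\cap\tau(\p)=\ida=A\cap\s^{-1}(\p)$. \qed

\subsection{$\s$-algebraic Chevalley theorem} \label{sec proof}

\noindent Proof of Theorem \ref{theo main}: Assume first that $R$ is inversive. Take $r$, $N$ and $(I,\tau)$ from Proposition \ref{prop existence} and set $l=N!$. Let $\q$ be a $\s^d$-prime ideal of $R$ with $r\notin_\s\q$. Since $R\subset A$, we have $R\cap\tau(\p)=\s^{-1}(R\cap\p)$ for all $\p\in I$. Hence $\tau^d$ maps the set of lifts of $\q$ in $I$ to itself. This set is non-empty and has at most $N$ elements, so it contains some $\p$ with $\tau^{ed}(\p)=\p$, where $1\leq e\leq N$. The lift $\q'=\p_\infty$ given by Proposition \ref{prop realization} satisfies
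\[\q'\cap R=\q\qquad\text{and}\qquad\s^{-ed}(\q')=\tau^{ed}(\p)_\infty=\q'.\]
As $e$ divides $l$, it is a $\s^{ld}$-prime ideal.

In general, consider the inversive $\s$-domain
\[R^*=\{s\in S^*\mid\s^i(s)\in R\text{ for some }i\geq 0\}.\]
The case already proved applies to $R^*\subset R^*[S]$ and gives an integer $l$ and a non-zero $r^*\in R^*$. Choose $k\geq 0$ such that $r=\s^k(r^*)$ lies in $R$. Let $\q$ be a $\s^d$-prime ideal of $R$ with $r\notin_\s\q$. For $s\in R^*$, the condition $\s^{id}(s)\in\q$ does not depend on $i$ once $\s^{id}(s)\in R$. Therefore
\[\q^*=\{s\in R^*\mid\s^{id}(s)\in\q\text{ for all large }i\}\]
is a $\s^d$-prime ideal of $R^*$ with $\q^*\cap R=\q$. Also $r^*\notin_\s\q^*$, since $\s^j(r^*)\in\q^*$ would give $\s^{id+j-k}(r)\in\q$ for large $i$. So $\q^*$ lifts to a $\s^{ld}$-prime ideal of $R^*[S]$. Its intersection with $S$ is a $\s^{ld}$-prime ideal of $S$ lifting $\q$. \qed

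\section{An application}

The proof gives an explicit bound for the period, and it also applies to prime ideals that are not periodic. We keep the notation of Section \ref{sec kernels}.

\begin{cor} \label{cor bound}
Assume that $R$ is inversive, and let $N$ be the product of those of $\de_0,\ldots,\de_{m+n-1}$ that are finite. Then there are a non-zero $r\in R$ and a set $Z\subset\spec(S)$, stable under $\s^{-1}$, such that every prime ideal $\q$ of $R$ with $r\notin_\s\q$ has at least one and at most $N$ lifts in $Z$. If $\q$ is moreover $\s^d$-prime, one of these lifts is $\s^{ed}$-prime for some $1\leq e\leq N$.
\end{cor}
\noindent Proof: In the proof of Proposition \ref{prop existence}, let $x$ consist of the $a_j$ with $j<m+n$ and $\de_j=\infty$, and let $t$ consist of those among them with $j<m$. Adjoining the remaining $a_j$ in order shows that $[\Q(B):\Q(R[x])]\leq N$. So $N$ elements of $B$ span $\Q(B)$ over $\Q(R[x])$. Express a finite set of generators of the $R[x]_g$-module $B_g$ in terms of these elements, and multiply $g$ by a common denominator before choosing $r$. Then Proposition \ref{prop existence} holds with the stated $N$. Take $Z=\{\p_\infty\mid\p\in I\}$ as in Proposition \ref{prop realization}. The last assertion was shown in Section \ref{sec proof}. \qed

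\begin{ex}
In Example \ref{ex standard} take $n=1$ and $a_0=z$. Then $\de_0=2$ and $\de_j=1$ for $j\geq 1$, so we can take $m=1$, and $N=2$. We saw that $e=1$ does not suffice there. Hence the bound of Corollary \ref{cor bound} is attained.
\end{ex}

\end{document}
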